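\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\Cov}{\mathrm{Cov}}
\newcommand{\cost}{\mathrm{cost}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\epsilon}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\av}[1]{\langle #1\rangle}
\allowdisplaybreaks

\begin{document}
\title{\bf The exact local minimax risk for reciprocal effects}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Feng, Jin, Tian and Yan recently estimated the reciprocity parameter $\rho$ of the $p_1$ model by a ratio of cycle counts. Their estimator has the best worst-case rate over a class of sparse networks. At a given parameter, however, their upper and lower bounds can differ by a power of $n$.

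We determine the local minimax rate at every parameter with bounded edge odds. The network may be dense or very sparse, and degree heterogeneity is otherwise unrestricted. The rate is $1/G$, where $G$ is an explicit sum over the nodes. If no single node dominates, we also find the constant: the risk is asymptotic to $1/J$, where $J$ is the expected variance of the number of mutual pairs given the degrees. One estimator attains both results. It compares the numbers of digraphs with the observed degrees at two consecutive values of the mutual count, and it has a randomized polynomial-time version. Neither earlier bound is sharp in general, and the Fisher information bound can be too optimistic by a power of $n$.
\end{abstract}

\section{Introduction}
Ties in a directed network tend to be returned. Part of this is a by-product of activity, since two busy nodes often point at each other by chance. The $p_1$ model of Holland and Leinhardt \cite{HL} separates the two effects. For an adjacency matrix $A$ on $n$ nodes without loops, it makes the pairs $(A_{ij},A_{ji})$, $i<j$, independent with
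\begin{equation}\label{model}
\PP(A_{ij}=x,A_{ji}=y)=K_{ij}(\mu_i\nu_j)^x(\mu_j\nu_i)^ye^{xy\rho},\qquad x,y\in\{0,1\}.
\end{equation}
Here $\mu_i,\nu_i>0$ are sender and receiver weights, which absorb the density parameter, and $K_{ij}$ is a normalizing constant. Write $\theta=(\rho,\mu,\nu)$ and $\eta_i=\mu_i\nu_i$. We study three questions about $\rho$.
\begin{itemize}
\item {\it The rate}. How accurately can $\rho$ be estimated near a given $\theta$?
\item {\it The constant}. What is the smallest possible asymptotic variance?
\item {\it Adaptivity}. Can one estimator attain both without knowing the sparsity or the heterogeneity?
\end{itemize}

Earlier work follows three lines. First, one can maximize the likelihood. The maximizer may fail to exist \cite{RPF}. Yan, Li and Zhang \cite{YLZ} add a penalty that restores existence and removes the leading bias. They prove asymptotic normality while allowing the node effects to diverge logarithmically.

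Second, one can condition on the degrees, as is classical in tests of reciprocity \cite{Sn}. Feng and Leng \cite{FL} condition within groups of four nodes. They obtain normality and an optimal rate when the heterogeneity is bounded and the degrees grow polynomially.

Last, one can take ratios of subgraph counts in which the $K_{ij}$ cancel. Triangles are used in \cite{FTY}. The work closest to ours is that of Feng, Jin, Tian and Yan \cite{FJTY}, whose logarithmic cycle-count ratio (LCR) uses quadrilaterals and allows severe heterogeneity. Their upper and lower bounds on the mean squared error (MSE) have the orders
\begin{equation}\label{old}
r_n=\max\Big\{\frac{1}{e^\rho\|\eta\|_1^2},\frac{(\mu,\eta)(\nu,\eta)}{\|\eta\|_1^4}\Big\},\qquad
r_n^-=\max\Big\{\frac{1}{e^\rho\|\eta\|_1^2},\frac1{\|\mu\|_1\|\nu\|_1}\Big\}.
\end{equation}
The upper bound assumes sparsity, $\|\eta\|_1\gg\log^2n$, $e^\rho\|\eta\|_1^2\gg\log n$, and two conditions called (SP1) and (SP2). The bounds agree at least favorable parameters, which gives their minimax theorem. They do not agree in general.

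\subsection{LFR: counting whole graphs}
Let $d$ be the vector of all in- and out-degrees, and let $M$ be the number of mutual pairs. The digraphs with a given value of $(d,M)$ form a {\it fiber}, whose size we denote by $\cN(d,M)$. We estimate $\rho$ by the {\it logarithmic fiber ratio} (LFR)
\begin{equation}\label{lfr}
\log\big[\cN(d,M-1)/\cN(d,M)\big].
\end{equation}
Any weighted family of rewirings between the two fibers gives a formula for this ratio. The weights appear only in the proof, so we may choose them with full knowledge of $\theta$. This is why the estimator adapts.

Our contributions are as follows. (1) For all parameters with bounded odds we prove matching finite-sample bounds on the local minimax risk. The rate is $1/G$, where
\[
G\asymp\sum_{i=1}^n\min\big\{\mu_i\|\nu\|_1,\ \nu_i\|\mu\|_1,\ e^\rho\eta_i\|\eta\|_1,\ \eta_i\|\mu\|_1\|\nu\|_1\big\}.
\]
(2) If no node dominates, LFR is asymptotically normal and attains the exact local minimax constant. This covers the whole setting of \cite{FJTY}, and also dense networks and networks whose average degree tends to zero. (3) The same results hold when the ratio in (\ref{lfr}) is replaced by the output of a random walk of polynomial length.

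Several ingredients are borrowed. The ratio in (\ref{lfr}) is the classical estimator for a power series family \cite{RM}, applied given $d$. Comparing adjacent classes of graphs by rewiring is the switching method \cite{MW}, applied to two-cycles in digraphs in \cite{GHIM}. Our weighted counts extend the cancellation idea of \cite{FJTY}, and walks on $p_1$ fibers are studied in \cite{GPS}. The lower bounds adapt Lindsay's observation \cite{Li} that mixing over nuisance parameters can leave only the conditional information.

{\bf Organization and notation}. Section \ref{sec:pre} defines $G$ and Section \ref{sec:main} states the results. Sections \ref{sec:rate} and \ref{sec:const} prove them, and Section \ref{sec:disc} lists what remains open. Constants $C$ may change from line to line and depend on the odds bound $B$ below, but never on $n$ or $\theta$. For $m\in\{0,1,\dots\}^3$ we use the multi-index notation $|m|$, $m!$, $x^m$ and the falling factorial $(x)_m$. The $s$-th unit multi-index is $1_s$, and $\one=(1,1,1)$. Products and quotients of vectors are taken entrywise.

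\section{Preliminary: links, ports and node information}\label{sec:pre}
A dyad $\{i,j\}$ is either empty or carries one {\it link}: $i\to j$ alone, $j\to i$ alone, or the mutual link $i\leftrightarrow j$. Put $\omega_i=e^{\rho/2}\eta_i$ and $(w_{i1},w_{i2},w_{i3})=(\mu_i,\nu_i,\omega_i)$, and let $w_s=(w_{is})_{i\le n}$. We call $(i,s)$ a {\it port}. With $\bar1=2$, $\bar2=1$, $\bar3=3$, a link $e$ joins a port $(i,s)$ to a port $(j,\bar s)$. It has odds $w_e=w_{is}w_{j\bar s}$, probability $p_e=K_{ij}w_e$ and indicator $I_e$.

Let $N_{is}$ count the links at $(i,s)$. The degrees of node $i$ are $N_{i1}+N_{i3}$ and $N_{i2}+N_{i3}$, and $2M=\sum_iN_{i3}$. So the degrees determine $N_i$ up to a multiple of
\[
\zeta=(-1,-1,1).
\]
Define the nominal mean of $N_i$ and its totals by
\[
\lambda_i^0=(a_i,b_i,c_i)=(\mu_i\|\nu\|_1,\ \nu_i\|\mu\|_1,\ \omega_i\|\omega\|_1),\qquad S=\|\mu\|_1\|\nu\|_1,\qquad W=\|\omega\|_1^2.
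\]

For $\lambda=(a,b,c)$, let $N=(X,Y,Z)$ have independent Poisson entries with means $a,b,c$. Put $D=(D_1,D_2)=(X+Z,Y+Z)$ and $r=Z-\E[Z|D]$, and define
\[
g(\lambda)=\E r^2,\qquad H(\lambda)=(1/a+1/b+1/c)^{-1},\qquad \tau(\lambda)=1/g-1/H.
\]
The two quantities in our results are
\[
G=G(\theta)=\sum_ig(\lambda_i^0),\qquad J=J(\theta)=\E_\theta\Var_\theta(M\mid d).
\]

\begin{lemma}\label{lem:g}
We have $\{1/H+1/(ab)\}^{-1}\le g\le\min\{H,ab\}$. Hence $0\le\tau\le1/(ab)$, the ratio $g/\min\{a,b,c,ab\}$ lies in $[1/4,1]$, and $G\le\min\{S,W\}$.
\end{lemma}
\begin{proof}
Both $H(Z/c-X/a-Y/b)$ and $-\min(X,Y)$ differ from $Z$ by a function of $D$. The first has variance $H$, and the second has second moment at most $\E XY=ab$. For the lower bound, take a function $\gamma$ of polynomial growth and set
\[
\cD\gamma=\frac Zc\gamma(X,Y,Z-1)-\frac{XY}{ab}\gamma(X-1,Y-1,Z).
\]
Shifting the Poisson sums gives $\E[r\,\cD\gamma]=\E\gamma(N)$. By Cauchy--Schwarz,
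\begin{equation}\label{cs}
1/g\le\E(\cD\gamma)^2\qquad\text{whenever }\E\gamma(N)=1.
\end{equation}
For $\gamma\equiv1$ the right side is $1/H+1/(ab)$.
\end{proof}

\section{Main results}\label{sec:main}
\subsection{The LFR estimator and its computation}
Assume $n\ge6$. The exact LFR is (\ref{lfr}), clipped to $[-6\log n,6\log n]$.

The {\it walk version} starts from the observed graph. Each step picks $13$ distinct dyads uniformly and proposes independent uniform states for them. The proposal is accepted if the new graph lies in the upper fiber $(d,M)$ or the lower fiber $(d,M-1)$, where $(d,M)$ is the observed value. Otherwise the walk stays where it is. Run the walk until $T=n^{46}$ steps have ended in the upper fiber, and let $T'$ be the number that ended in the lower fiber. The estimate is $\log(T'/T)$, clipped as before. We may stop once $T'\ge n^6T$, so the running time is polynomial.

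Below, $\hat\rho$ denotes either version. The proofs do not require the walk to mix, or even to be irreducible.

\subsection{Regularity conditions}
Fix $B\ge1$. Our standing assumption is that the odds are bounded:
\[
\theta\in\Theta(B)=\{\theta:\ \mu_{max}\nu_{max}\le B,\ \omega_{max}^2\le B\}.
\]
In \cite{FJTY} both quantities must tend to zero. For the exact constant, and only there, we also ask that no node dominates:
\[
(\mathrm{ND}):\qquad \mu_{max}/\|\mu\|_1\to0,\qquad \nu_{max}/\|\nu\|_1\to0 .
\]
Both ratios are at most $B/\|\eta\|_1$. So (ND) follows from the assumption $\|\eta\|_1\to\infty$ of \cite{FJTY}. Since $G\le e^\rho\|\eta\|_1^2$, it also holds whenever $G\to\infty$ and $\rho$ is bounded above.

\begin{definition}
The neighborhood $\cU(\theta,\eps)$ consists of all $\theta'\in\Theta(2B)$ with $|\rho'-\rho|\le\eps$ for which there is a set $\cE$ of nodes with two properties. Outside $\cE$, both $|\log(\mu_i'/\mu_i)|$ and $|\log(\nu'_i/\nu_i)|$ are at most $\eps$. Under both $\theta$ and $\theta'$, the set $\cE$ carries at most a fraction $\eps$ of each of $\|\mu\|_1$, $\|\nu\|_1$, $\|\omega\|_1$ and $G$. The local minimax risk is
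\[
R^*(\theta,\eps)=\inf_{\tilde\rho}\sup_{\theta'\in\cU(\theta,\eps)}R(\tilde\rho,\theta'),\qquad R(\tilde\rho,\theta)=\E_\theta\min\{(\tilde\rho-\rho)^2,1\}.
\]
\end{definition}
We allow an exceptional set because the weights of a node with very small expected degree cannot be learned from the data.

\subsection{The optimal rate at every parameter}
\begin{theorem}[Upper bound]\label{thm:up}
For every $\theta\in\Theta(B)$, $R(\hat\rho,\theta)\le C/G$. If $G\ge\max\{B^2,(\log n)^x\}$ for some $x>0$, then also $\E(\hat\rho-\rho)^2\le C_x/G$.
\end{theorem}

\begin{theorem}[Matching lower bound]\label{thm:low}
For every $\theta\in\Theta(B)$ and $0<\eps\le1/2$,
\[
C^{-1}\min\{\eps^2,1/G\}\le R^*(\theta,\eps)\le C\min\{\eps^2,1/G\}.
\]
In particular, for fixed $\eps$, estimation that is uniformly consistent over $\cU(\theta_n,\eps)$ is possible if and only if $G(\theta_n)\to\infty$.
\end{theorem}

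{\bf Remark 1}. If all $\mu_i\nu_j\asymp p$, then $G\asymp\min\{n^2p,\ e^\rho n^2p^2,\ n^3p^2\}$. The first two terms are the effective sample sizes in \cite{FJTY}, where $np\to\infty$. The third counts directed paths of two one-way links. Given enough mutual pairs, consistency needs only $np\gg n^{-1/2}$.

\subsection{The optimal constant}
In the next two theorems $\theta=\theta_n\in\Theta(B)$ satisfies (ND) and $G\to\infty$.

\begin{theorem}[Normality]\label{thm:clt}
We have $J\asymp G$,
\[
\sqrt J(\hat\rho-\rho)=\frac{M-\E[M|d]}{\sqrt J}+o_P(1)\to N(0,1)\quad\text{in law},
\]
and $J\cdot R(\hat\rho,\theta)\to1$. If $G\ge(\log n)^x$ for a fixed $x>0$, then $J\cdot\E(\hat\rho-\rho)^2\to1$. In the sparse case, where $\mu_{max}\nu_{max}\to0$ and $\omega_{max}\to0$,
\begin{equation}\label{closed}
\frac1J\sim\frac4G-\frac4S-\frac2W .
\end{equation}
\end{theorem}

\begin{theorem}[Optimality]\label{thm:lam}
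If $\eps_n\to0$ slowly enough, then
\[
R^*(\theta,\eps_n)\sim\sup_{\theta'\in\cU(\theta,\eps_n)}R(\hat\rho,\theta')\sim1/J(\theta).
\]
\end{theorem}

\subsection{Comparison with LCR and with the Fisher information}
Let $r_n^L=(\mu,\eta)(\nu,\eta)/\|\eta\|_1^4$, so that $r_n=\max\{1/W,r_n^L\}$. By Cauchy--Schwarz, $1/G\le\sum_i\eta_i^2/\{\|\eta\|_1^2g(\lambda_i^0)\}$. If $\|\eta\|_1\ge1$, Lemma \ref{lem:g} then gives
\[
r_n^-\le\frac1G\le\frac1W+\frac{(\mu,\eta)}{\|\mu\|_1\|\eta\|_1^2}+\frac{(\nu,\eta)}{\|\nu\|_1\|\eta\|_1^2}+\frac1{S\|\eta\|_1}\le\frac1W+3r_n^L\le4r_n .
\]
We used $\|\eta\|_1^2\le\|\mu\|_1(\nu,\eta)$ and $\|\eta\|_1^2\le\|\nu\|_1(\mu,\eta)$, which also give $1/S\le r_n^L$. The assumptions of \cite[Theorem 2]{FJTY} force $r_n\ll1/\log n$, so Theorem \ref{thm:up} gives an MSE bound at least as good as theirs.

In their Case (S), where $r_n^L\ll1/W$, formula (\ref{closed}) becomes $2/W$. This is the asymptotic variance of LCR \cite[Theorems 1 and 5]{FJTY}, so LCR has the optimal constant there.

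Outside that case LCR can lose a power of $n$. Let $n=3x^{13}+x^8$ and $e^\rho=x^{13}$ with $x\to\infty$. Let $x^{13/2}(\mu_i,\nu_i)$ equal $(x^3,x^3)$ for $x^8$ nodes, and each of $(x^{-1},x^{-1})$, $(1,x^{-3})$, $(x^{-3},1)$ for $x^{13}$ nodes. Then $(a_i,b_i)$ is asymptotic to the listed pair and $c_i\sim xa_ib_i$. Also $\|\eta\|_1\sim x$, $(\mu,\eta)=(\nu,\eta)\sim x^{-5/2}$ and $\omega_{max}=x^{-1/2}$, and the assumptions of \cite[Theorem 2]{FJTY} hold. By (\ref{coer}) below, the Fisher information for $\rho$, after projecting out the nuisance scores, has order $\sum_iH(\lambda_i^0)$. The four orders are all different:
\begin{center}
\begin{tabular}{cccc}
\hline
lower bound $r_n^-$ & inverse Fisher information & true risk $1/G$ & LCR variance $r_n$\\
\hline
$n^{-1}$ & $n^{-12/13}$ & $n^{-11/13}$ & $n^{-9/13}$\\
\hline
\end{tabular}
\end{center}

\section{Proofs of Theorems \ref{thm:up} and \ref{thm:low}}\label{sec:rate}
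Throughout, $K_{ij}\ge1/(1+3B)$ and $G\le S,W\le Bn^2$.

\subsection{Moves and fiber averages}
A {\it move} $\sigma$ is a pair $(\sigma^+,\sigma^-)$ of configurations on one set of dyads. The two sides give every node the same degrees and differ on at most $13$ dyads, and $\sigma^+$ has one more mutual link. A {\it switch} is defined in the same way, with equally many mutual links on both sides. Let $L_\sigma^\pm=1\{A\text{ agrees with }\sigma^\pm\}/\PP(\sigma^\pm)$. For signed weights $\kappa$ put $Q^\pm=\sum_\sigma\kappa(\sigma)L_\sigma^\pm$. For moves, independence of the dyads gives
\begin{equation}\label{shift}
\E[Q^+\varphi(d,M)]=\E[Q^-\varphi(d,M+1)]\qquad\text{for every }\varphi .
\end{equation}
For switches the same identity holds without the shift.

For a function $f$ of graphs, let $\av f_+$ be its sum over the upper fiber, and let $\av f_-$ be $e^{-\rho}$ times its sum over the lower fiber, both divided by $\cN(d,M)$. For the walk, sum instead over the visits to each fiber, counting the initial state but not the final one, and divide by $T$. The walk is analyzed without early stopping, which does not change $\hat\rho$. In both versions $\av1_+=1$, and the unclipped estimate is $\rho+\log\cY$, where $\cY=\av1_-$.

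\begin{lemma}\label{lem:bal}
If $f\ge0$, then $\E\av f_\pm\le\E f$. For each move let $\psi_\sigma$ depend only on dyads outside $\sigma$, and put
\[
\Delta=\Big\langle\sum_\sigma\kappa(\sigma)\psi_\sigma L_\sigma^+\Big\rangle_+-\Big\langle\sum_\sigma\kappa(\sigma)\psi_\sigma L_\sigma^-\Big\rangle_- .
\]
Then $\E\Delta^2\le Cn^{-20}\,\E(\sum_\sigma|\kappa(\sigma)\psi_\sigma|L_\sigma^+)^2$. The same holds for switches, with $\av\cdot_+$ in both terms.
\end{lemma}
\begin{proof}
Use states $x=(A,\pm)$, where the sign marks the upper or lower fiber. By (\ref{model}), the measure $\mathfrak m(A,+)=\PP(A)$, $\mathfrak m(A,-)=e^\rho\PP(A)$ is constant on each pair of fibers. This gives the first claim for the exact version.

The walk has a symmetric transition matrix $q$, and $q\ge n^{-26}$ across any move or switch. Its path $x_0,\dots,x_L$ has probability $\mathfrak m(x_0)\prod_tq(x_t,x_{t+1})$, so the reversed path has the same law. The same reversal shows that each upper visit has law $\PP$, and that between consecutive upper visits a lower state $x$ is visited at most $\mathfrak m(x)$ times on average. So every state $x$ is counted at most $T\mathfrak m(x)$ times on average. This proves the first claim.

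For each $\sigma$ and each $A$ that agrees with $\sigma^+$, send a flow $\kappa(\sigma)\psi_\sigma\PP(A)/\PP(\sigma^+)$ from $(A,+)$ to the rewired state. Let $\phi(x,x')$ be the antisymmetric net flow and $h(x)=\sum_{x'}\phi(x,x')/\mathfrak m(x)$. The rewired graph $A'$ satisfies $\PP(A')/\PP(\sigma^-)=\PP(A)/\PP(\sigma^+)$. So in the exact version $\Delta$ is proportional to the sum of $h$ over both fibers, which is zero. For the walk, $\Delta=T^{-1}\sum_{t<L}h(x_t)$.

We use the forward--backward martingale decomposition of \cite{LZ}. Put $\Phi=\phi/(\mathfrak mq)$ and
\[
V=\sum_{x,x'}\phi(x,x')^2/\mathfrak m(x)\le4\E\Big(\sum_\sigma|\kappa(\sigma)\psi_\sigma|L_\sigma^+\Big)^2 .
\]
The stopped martingale $\sum_{t<L}\{\Phi(x_t,x_{t+1})-h(x_t)\}$ has second moment at most $Tn^{26}V$. So does the same sum along the reversed path. By antisymmetry the two sums add up to $-2T\Delta+h(x_0)-h(x_L)$. Finally, $\E h(x_0)^2=\E h(x_L)^2\le n^{26}V$ by Jensen's inequality.
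\end{proof}

\subsection{Proof of Theorem \ref{thm:up}}
We have $G\le\sum_ia_ib_i=S\|\eta\|_1$, $\|\eta\|_1\le Bn$ and $W=e^\rho\|\eta\|_1^2$. Hence
\begin{equation}\label{range}
G/(B^2n^2)\le e^\rho\le B^3n^6/G^2 .
\end{equation}
If $G\ge B^2$, then $|\rho|\le6\log n$ and clipping can only reduce the error. Both claims are now trivial for bounded $G$, so let $G$ exceed a large constant.

Draw eight nodes independently. Draw $i,j$ with probabilities $g(\lambda^0_\cdot)/G$, draw $k,k'$ proportionally to $\mu$, draw $l,l'$ proportionally to $\nu$, and draw $i',j'$ proportionally to $\omega$. Consider
\begin{align*}
\sigma^+&:\quad i\leftrightarrow i',\quad j\leftrightarrow j',\quad k\to l,\quad k'\to l';\\
\sigma^-&:\quad k\to i\to l,\quad k'\to j\to l',\quad i'\leftrightarrow j' .
\end{align*}
Each of these nine {\it slots} is empty on the side where it is not listed. The items separated by commas are the {\it pieces}, and those of one side are independent. We have $g\le\min\{a,b,c,ab\}$ and $G\le\min\{S,W\}$. So any nonempty set of links within one piece takes prescribed values with probability at most $G^{-1}\prod w_e$. For example, $k\to i\to l$ has probability at most $a_ib_i\mu_k\nu_l/(GS)=(\mu_k\nu_i)(\mu_i\nu_l)/G$.

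In particular, a slot takes any given ordered value with probability at most $B/G$. By Cauchy--Schwarz it is a loop with probability at most $\sqrt{B/G}$. Two slots with no common variable coincide with probability at most $2B/G$. Two slots with a common variable coincide only if their other endpoints do. Those endpoints either form a slot or include $i'$ or $j'$, whose atoms are at most $\sqrt{B/W}$. So with probability at least $1/2$ the slots are nine distinct dyads. Note that $i=j$ is allowed.

Let $\kappa_0$ be the law of $\sigma$ given this event, with statistics $Q_0^\pm$. For every configuration $\varpi$ on a nonempty set of dyads,
\begin{equation}\label{spread}
\kappa_0\{\sigma:\sigma^\pm\text{ extends }\varpi\}\le C\,\PP(\varpi)/G .
\end{equation}
Indeed, the dyads of $\varpi$ can be assigned to slots in boundedly many ways, and $\PP(\varpi)$ is comparable to the product of the odds of its links. If $\varpi$ has a link, use the bound for pieces. Otherwise use the bound $B/G$ for one slot.

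We next show that for each positive integer $p$,
\begin{equation}\label{mom}
\E(Q_0^\pm-1)^{2p}\le C_pG^{-p}.
\end{equation}
Expand the left side over $\sigma_1,\dots,\sigma_{2p}$. A term vanishes if some $\sigma_t$ shares no dyad with the others. Any other tuple can be reordered so that at least $p$ of its moves share a dyad with an earlier move. Let $\varpi_t$ be the restriction of $\sigma_t^\pm$ to the dyads of earlier moves. Then $|\E\prod_t(L^\pm_{\sigma_t}-1)|\le4^p\prod_t\PP(\varpi_t)^{-1}$. Sum over $\sigma_{2p},\dots,\sigma_1$ in turn. By (\ref{spread}), each overlapping move contributes at most $C_p/G$, and every other move contributes at most $1$. This proves (\ref{mom}).

Lemma \ref{lem:bal} gives $\cY-1=\av{Q_0^+-1}_+-\av{Q_0^--1}_--\Delta$ with $\E\Delta^2\le Cn^{-20}$. Put $\Xi_\pm=\av{(Q_0^\pm-1)^{2p}}_\pm^{1/(2p)}$, so that $\E\Xi_\pm^{2p}\le C_pG^{-p}$. H\"older's inequality gives $|\av{Q_0^--1}_-|\le\max(\cY,1)\Xi_-$. Therefore
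\begin{equation}\label{dom}
\min\{|\hat\rho-\rho|,1\}\le2(1-e^{-|\log\cY|})=\frac{2|\cY-1|}{\max(\cY,1)}\le2(\Xi_++\Xi_-+|\Delta|).
\end{equation}
Taking $p=1$ proves the first claim. The MSE exceeds $R(\hat\rho,\theta)$ by at most $C_p\log^2n\,(G^{-p}+n^{-20})$. If $G\ge(\log n)^x$ and $p$ is large, this is at most $C_x/G^2$. \qed

\subsection{Mixtures that imitate a change in $\rho$}
Since $\omega_i/(\mu_i\nu_i)=e^{\rho/2}$, raising $\rho$ by $2\delta$ means multiplying this ratio by $e^\delta$ at every node. At nodes of small degree, such a change is harder to detect if the weights are randomized.

Fix $\lambda=(a,b,c)$. Let $\alpha$ be a finitely supported signed measure on $\{k\in(0,\infty)^3:k_3=k_1k_2,\ k\ne\one\}$. Call $s$ {\it active} if $k_s\ne1$ for some atom. Put
\[
\alpha_m=\int(k-\one)^md\alpha,\qquad \alpha^{(s)}=\alpha_{1_s},\qquad \cost(\alpha)=\sum_{|m|\ge2}\alpha_m^2\lambda^m/m! .
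\]
Note that $\sum_s\zeta_s\alpha^{(s)}=\alpha_{(1,1,0)}$. We call $\alpha$ {\it $\Lambda$-tame} if $\alpha_{(1,1,0)}=-1$ and:
\begin{itemize}
\item[(T1)] $ab\le\Lambda g$, $\int(1+k_1+k_2+k_3)\,d|\alpha|\le\Lambda$, and $\sqrt{\lambda_s}(1+k_s)\le\Lambda$ for all atoms and active $s$;
\item[(T2)] for $|m|\ge2$, $\ |\alpha_m|+\sum_{s:m_s>0}m_s|\alpha^{(s)}|\int k_s|(k-\one)^{m-1_s}|\,d|\alpha|\le\Lambda^{|m|}\sqrt{g/\lambda^m}$.
\end{itemize}
By (T2), $\cost(\alpha)\le C_\Lambda g$.

{\it A basic family}. Suppose that $a\le b\le C$ and $ab\le Cg$, and put $\varsigma=\sqrt{b/a}$. For $K\ge2$ with $K\asymp\varsigma$, let $\alpha[K]$ have the single atom $(K,1/K,1)$ with mass $K/(K-1)^2$. For $m_3=0$,
\begin{equation}\label{atom}
\alpha[K]_m=(-1)^{m_2}K^{m_1-1}(1-1/K)^{|m|-2}.
\end{equation}
Any combination of boundedly many such measures, with bounded coefficients that sum to $1$, is tame. Indeed, (T1) is immediate. The left side of (T2) vanishes if $m_3>0$. Otherwise it is at most $C^{|m|}\varsigma^{m_1-1}$, and
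\begin{equation}\label{scale}
\varsigma^{2(m_1-1)}a^{m_1}b^{m_2}=ab\cdot b^{|m|-2}.
\end{equation}

{\it The mixtures}. Choose vectors $\lambda_i$ with $\E N_i\le\lambda_i\le\lambda_i^0\le\Lambda\lambda_i$, and write $g_i=g(\lambda_i)$. Give each node a shift $u_i\in\mathbb R^3$ and a speed $v_i$ with
\[
(\zeta,u_i)+v_i=1 .
\]
Some nodes also receive a measure $\alpha_i$ that is $\Lambda$-tame at $\lambda_i$. All other nodes have $v_i=0$ and $k_i=\bar k_i=\one$ below.

Fix a small $\beta>0$. For $|t|\le\beta$, let $k_i$ have masses $\beta|\alpha_i|+t\alpha_i$ on the atoms of $\alpha_i$ and equal $\one$ otherwise. Let $\bar k_i(t)$ be its mean and $\varrho_i(t)=\log(\bar k_{i1}\bar k_{i2}/\bar k_{i3})$. Then $\varrho_i=O(\beta)$ and $\varrho_i'=1+O(\beta)$. We start from $t_0=0$. If all $\alpha_i$, $v_i$ and $\delta$ are nonnegative, we may instead start from $t_0=-\beta$.

Suppose $|\delta u_{is}|\le\beta$ and $|\delta v_i|\le\beta/2$ for all $i,s$. Define $t_i$ by $\varrho_i(t_i)=\varrho_i(t_0)+\delta v_i$. Draw the $k_i$ independently and multiply $(\mu_i,\nu_i,\omega_i)$ by
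\[
e^{\delta u_i}\cdot\frac{k_i}{\bar k_i(t_i)}\cdot(1,1,e^{-\varrho_i(t_0)}).
\]
This gives a random $p_1$ parameter $\theta'$ with $\rho'=\rho+2\delta$. Let $P_\delta$ be the resulting law of $A$, and let $\cF(\delta)$ be its Fisher information. Write
\[
u\cdot N=\sum_{i,s}u_{is}N_{is},\qquad\|u\|_\lambda^2=\sum_{i,s}\lambda_{is}u_{is}^2,\qquad \vartheta=\max\sqrt{\lambda_{is}}\,\frac{w_{j\bar s}k_{j\bar s}}{\|w_{\bar s}\|_1}.
\]
The maximum runs over active ports $(i,s)$, all nodes $j$, and all values of $k_j$.

\begin{lemma}\label{lem:mix}
If $\beta$ and $\vartheta$ are below a constant that depends only on $(B,\Lambda)$, then
\begin{equation}\label{fisher}
\cF(\delta)\le\Var_\theta(u\cdot N)+\sum_iv_i^2\cost(\alpha_i)+C_\Lambda(\beta+\vartheta)\Big(\|u\|_\lambda^2+\sum_iv_i^2g_i\Big).
\end{equation}
The right side with $\beta=0$ is also an upper bound for $4J$. For $\eps\le1/2$, we have $\PP\{\theta'\notin\cU(\theta,\eps)\}\le C_\Lambda\beta/\eps$.
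\end{lemma}
\begin{proof}
Constants may depend on $\Lambda$. Fix a node $i$ that has a measure, drop its index, and condition on the other $k_j$. Let $I_j$ be the vector of the three link indicators of the dyad $\{i,j\}$, ordered by the port of $i$. Let $p_j$ be its mean when $k_i=\one$. Multiplying the weights of $i$ further by $\one+x$ has likelihood ratio
\[
\mathrm{LR}(x)=\prod_{j\neq i}\Big[1+\frac{(x,I_j-p_j)}{1+(x,p_j)}\Big]=\sum_F\frac{x^{m(F)}}{\prod_{j\in F}\{1+(x,p_j)\}}\prod_{e\in F}(I_e-p_e).
\]
Here $F$ runs over sets of links at $i$ on distinct dyads, $m(F)$ counts them by port, and $j\in F$ runs over their other endpoints.

Changing $t$ to $t'$ corresponds to the random vector $x=k\bar k(t)/\bar k(t')-\one$. The derivative of $\E_{t'}\varphi(x)$ at $t'=t$ is
\[
\cL\varphi=\int\{\varphi(k-\one)-\varphi(0)\}\,d\alpha-\sum_s\frac{\alpha^{(s)}}{\bar k_s}\E_t[k_s\partial_s\varphi(k-\one)].
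\]
Thus $\cL x_s=0$. For $|m|\ge2$, (T2) gives $|\cL x^m-\alpha_m|\le4\beta\Lambda^{|m|}\sqrt{g/\lambda^m}$. For active $s$ we have $|k_s-1|\le\Lambda/\sqrt{\lambda_s}$ and $p_{js}\le C\vartheta\sqrt{\lambda_s}$. We may therefore expand the denominators in $\mathrm{LR}$ as geometric series. Under $\cL$, the added terms contribute at most $2\Lambda^{|m|}\sqrt{g/\lambda^m}\,\{(1-C\vartheta)^{-|m|}-1\}$. Hence $\cL(\mathrm{LR})=\sum_{F\ne\emptyset}z_F\prod_{e\in F}(I_e-p_e)$, where for $m=m(F)$,
\begin{equation}\label{coef}
\big|z_F-\alpha_m1\{|m|\ge2\}\big|\le(\beta+\vartheta)C^{|m|}\sqrt{g/\lambda^m}.
\end{equation}

By the chain rule, the score of $P_\delta$ is $\E[\Psi|A]$, where
\[
\Psi=u\cdot N-\E_{\theta'}[u\cdot N]+\sum_i\frac{v_i}{\varrho_i'(t_i)}\frac{1\{k_i=\one\}}{\PP(k_i=\one)}\cL_i(\mathrm{LR}_i).
\]
So $\cF\le\E\Psi^2$. If $k_i=k_j=\one$, the four probabilities of the dyad $\{i,j\}$ are within a factor $e^{C\beta}$ of those under $\theta$. By (T1), the complementary event contributes at most $C\beta w_e$ to the mean of $p_e$. The linear term of $\Psi$ therefore has second moment at most $\Var_\theta(u\cdot N)+C\beta\|u\|_\lambda^2$. By the same bounds and the independence of the $k_j$,
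\[
\E\Big[\sum_{F:m(F)=m}\prod_{e\in F}p_e\ \Big|\ k_i=\one\Big]\le(1+C\beta)^{|m|}\lambda_i^m/m! .
\]

Given $\theta'$, centered products on different sets of dyads are orthogonal, and $\Cov(I_j)\preceq\mathrm{diag}(p_j)$. Split each $z_F$ as in (\ref{coef}). The main terms involve at least two dyads, so they are orthogonal across nodes and to the linear term. Node $i$ contributes at most $v_i^2\{\cost(\alpha_i)+C\beta g_i\}$. In the remainder, each set of dyads belongs to at most two nodes. Its second moment is therefore at most $C(\beta+\vartheta)^2\sum_iv_i^2g_i$. This proves (\ref{fisher}).

Now put $\beta=\delta=0$ and all $k_i=\one$ in the formula for $\Psi$. The bound on $\E\Psi^2$ is still valid, and
\[
\cL_i(\mathrm{LR}_i)=\int\{k^{N_i}/\E k^{N_i}-1\}\,d\alpha_i-\sum_s\alpha_i^{(s)}(N_{is}-\E N_{is}).
\]
Because $k_3=k_1k_2$ and $\sum_s\zeta_s\alpha_i^{(s)}=-1$, this is $N_{i3}$ plus a function of $d$. Likewise $(u_i,N_i)$ is $(\zeta,u_i)N_{i3}$ plus a function of $d$. So $\Psi-2M$ is a function of $d$, and $4J\le\E\Psi^2$.

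For the last claim take $\cE=\{i:k_i\ne\one\}$. Outside $\cE$ the weights change by factors $e^{O(\beta)}$. By (T1), the sums over $\cE$ of $(1+k_{is})w_{is}$ and of $(1+k_{i3})g_i$ have means $O(\beta\|w_s\|_1)$ and $O(\beta G)$. As long as $S(\theta')\le CS$, a node in $\cE$ contributes at most $Ck_{i3}a_ib_i\le Ck_{i3}g_i$ to $G(\theta')$. Markov's inequality now controls all the shares of $\cE$. Finally, each product $w'_{is}w'_{j\bar s}$ is at most $Be^{C\beta}$ unless one of its ports has $k>1$, in which case it is at most $C\vartheta$. So $\theta'\in\Theta(2B)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:low}}
If $\theta'\in\cU(\theta,\eps)$, the norms $\|w_s\|_1$ change by bounded factors, and so do the $\lambda_i^0$ outside $\cE$. Hence $G(\theta')\asymp G$. The upper bound follows by using either $\hat\rho$ or the constant $\rho$.

For the lower bound take $\lambda_i=\lambda_i^0$ and a small constant $b_0\le1$. Suppose $a_i\le b_i\le b_0$ and $c_i\ge a_ib_i$. Give such a node $u_i=0$, $v_i=1$ and $\alpha_i=\alpha[2\varsigma_i]$, which is tame with an absolute constant $\Lambda$. Treat the nodes with $b_i<a_i\le b_0$ and $c_i\ge a_ib_i$ symmetrically. Every other node has $\min_s\lambda_{is}\le4g_i/b_0$. Give it $u_{is}=\zeta_s$ at its smallest port and $0$ at the other two.

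Since $2\varsigma_ja_j=2\sqrt{a_jb_j}\le2S$, we have $\vartheta\le2\sqrt{b_0}$. Fix $b_0$ small enough for Lemma \ref{lem:mix}. As $\Var(u\cdot N)\le2\|u\|_\lambda^2$, the lemma gives $\cF\le CG$.

Let $\delta_1=C_1^{-1}\min\{\eps,G^{-1/2}\}$, $\beta=2\delta_1$ and $t_0=-\beta$. Then $P_0=\PP_\theta$. For large $C_1$, the total variation distance between $P_0$ and $P_{\delta_1}$ is at most $\frac12\int_0^{\delta_1}\sqrt\cF\le1/4$. Also $\theta'\in\cU(\theta,\eps)$ with probability at least $3/4$. The values of $\rho$ differ by $2\delta_1$. So every estimator errs by at least $\delta_1$ with probability at least $1/4$ at some point of $\cU(\theta,\eps)$. \qed

\section{Proofs of Theorems \ref{thm:clt} and \ref{thm:lam}}\label{sec:const}
We first find nearly optimal weights and mixtures for one Poisson node. A quadratic program then combines the nodes. Its value controls both the mixtures of Lemma \ref{lem:mix} and a weighted family of moves, and the two bounds meet.

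\subsection{One node}
Write a polynomial as $\gamma(N)=\sum_q\gamma_q(N)_q/\lambda^q$, and define $P_m$ by
\[
(x_3-x_1x_2)\sum_q\gamma_qx^q=\sum_mP_m(x-\one)^m .
\]
The linear map $x^q\mapsto(N)_q/\lambda^q$ sends the left side to $\cD\gamma$. It sends $(x-\one)^m$ to $C_m/\lambda^m$, where the monic Charlier polynomials $C_m$ are orthogonal with $\E C_m^2=m!\lambda^m$. If $\E\gamma=\sum_q\gamma_q=1$, the linear coefficients $P_{1_s}$ equal $\zeta_s$, and so
\begin{equation}\label{fock}
\E(\cD\gamma)^2=\frac1H+\sum_{|m|\ge2}\frac{m!\,P_m^2}{\lambda^m}.
\end{equation}
We also use the expansion $L_k:=k^N/\E k^N=\sum_m(k-\one)^mC_m/m!$.

\begin{lemma}\label{lem:node}
For each $\eps\in(0,1)$ there is a $\Lambda$ such that the following hold for every $\lambda$.

(a) Some polynomial $\gamma$ of degree at most $\Lambda$ has $\E\gamma=1$, $|\gamma_q|\le\Lambda\lambda^q$ and $\E(\cD\gamma)^2\le(1+\eps)/g$. It depends only on coordinates with $\lambda_s\le\Lambda$, and $\gamma\equiv1$ if $g>\Lambda$.

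(b) If $\tau H>\eps$, some $\Lambda$-tame $\alpha$ has $\cost(\alpha)\le(1+\eps)/\tau$.
\end{lemma}
\begin{proof}
If $H\le\eps ab$, then $\gamma\equiv1$ proves (a), and (b) is void. Otherwise $a,b\le1/\eps$ and $c\ge\eps ab$, so $g\asymp ab$. Assume $a\le b$. We choose, in this order and depending only on $\eps$, a small $b_0$, a small $\eps'$, a large $\Lambda_1$ and a small $a_0$.

{\it Part (a)}. First let $c\le\Lambda_1ab$. Define $\gamma$ by
\[
\gamma(x,y,z)\,\PP\{N=(x,y,z)\}=g^{-1}\E[r;\ D=(x+z+1,y+z+1),\ Z>z].
\]
Taking differences gives $\cD\gamma=r/g$, and summing gives $\E\gamma=\E[rZ]/g=1$. The law $\pi$ of $Z$ given $D$ is log-concave, so
\[
0\le\E[r1\{Z>z\}\mid D]=\sum_{j\le z<l}(l-j)\pi_j\pi_l\le(D_1+1)^3\min\{\pi_z,\pi_{z+1}\}.
\]
Hence $0\le\gamma\le(x+z+2)^3\min\{c,ab\}/g\le C(x+z+2)^3$.

Next let $c>\Lambda_1ab$. Put $r_\infty=\E[X|X-Y]-X$ and $g_\infty=\E r_\infty^2$. Then $g\le g_\infty\le ab$ and $\E(r_\infty-r)^2=g_\infty-g$. Define
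\[
\gamma(x,y)\,\PP(X=x,Y=y)=-g_\infty^{-1}\E[r_\infty;\ X-Y=x-y,\ X>x].
\]
As before, $\E\gamma=1$ and $\cD\gamma=r_\infty/g_\infty+(Z/c-1)\gamma$. We have $-r_\infty\le X$, and the probability of $(x+j,y+j)$ is at most $(ab)^j/j!$ times that of $(x,y)$. So $0\le\gamma\le C(1+x)$. With (\ref{cs}) this gives
\[
1/g\le\E(\cD\gamma)^2\le1/g_\infty+C/c\le(1+\eps')/g_\infty\le(1+\eps')/g .
\]
In particular $\E(r_\infty-r)^2\le\eps'g$.

In both cases $\gamma$ involves only coordinates whose means are at most a constant $\Lambda_2\ge1$. Let $\|\gamma\|_*^2=\E[(1+|N|)^2\gamma(N)^2]$, computed with all means equal to $\Lambda_2$. For any function of these coordinates, $|\E\gamma|\le C\|\gamma\|_*$ and $\E(\cD\gamma)^2\le C\|\gamma\|_*^2/g$ under $\lambda$. In this norm the functions bounded by $C(2+|N|)^3$ form a compact set. Polynomials are dense, because the measure has exponential moments. So one finite list of polynomials approximates all our functions $\gamma$ to any prescribed accuracy. Rescaling the approximant to mean $1$ proves (a).

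{\it Part (b)}. There are four cases. The first two use
\[
\alpha=-2\alpha[2K]+5\alpha[4K]-2\alpha[8K],
\]
which has $\alpha_{(2,0,0)}=\alpha_{(0,2,0)}=0$ by (\ref{atom}).

{\it Case 1: $b\le b_0$}. Take $K=\varsigma$. By (\ref{scale}), $\cost(\alpha)\le ab(1+Cb_0)$. This suffices since $ab\le1/\tau$.

{\it Case 2: $b>b_0$, $a<a_0$ and $c>\Lambda_1ab$}. Take $K=\eps'\varsigma$, which is large. By (\ref{atom}), the terms of the cost with $m_1=1$ sum to $a(e^b-1)+O(a/K)$. Those with $m_1=0$ sum to $O(K^{-4})$, and those with $m_1\ge2$ sum to $O(a^2K^2)$. So $\cost(\alpha)\le a(e^b-1)+C\eps'a$. Applying (\ref{cs}) to $\gamma=b/\{(y+1)(1-e^{-b})\}$ gives
\[
\tau\le\frac1g-\frac1a\le\frac1{a(e^b-1)}+C\Big(1+\frac1c\Big).
\]
By the order in which the constants were chosen, $\tau\,\cost(\alpha)\le1+\eps$.

In the other two cases we construct
\[
\psi=(u,N-\lambda)+\int(L_k-1)\,d\tilde\alpha\quad\text{with}\quad(\zeta,u)=1,\quad\E(\psi-r)^2\le4\eps'g,
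\]
where $\tilde\alpha$ satisfies (T1) and (T2). This is enough. Since $\Cov(r,N)=g\zeta$, the linear Charlier coefficients of $r$ are $g\zeta/\lambda$, and its nonlinear part has second moment $g-g^2/H=g^2\tau$. Comparing the two parts of $\psi$ and $r$ gives
\[
\cost(\tilde\alpha)^{1/2}\le g\sqrt\tau+2\sqrt{\eps'g},\qquad|\tilde\alpha_{(1,1,0)}+g\tau|\le2\sqrt{\eps'} .
\]
As $g\tau=\tau H/(1+\tau H)\ge\eps/2$, the measure $\alpha=-\tilde\alpha/\tilde\alpha_{(1,1,0)}$ is as required.

{\it Case 3: $c\le\Lambda_1ab$}. The function $\E[Z|D]$ lies between $0$ and $\min(D_1,D_2)$. On $\{D_1,D_2\ge1\}$, the law of $D$ is at most $Cg$ times its law under the means $\Lambda_2$. By uniqueness of power series, the functions $(k_1^{D_1}-1)(k_2^{D_2}-1)$ span a dense subspace of $L^2$ of the latter law on this set. By compactness, a combination $\varphi(D)$ from a fixed finite list satisfies $\E(\varphi-\E[Z|D])^2\le\eps'g$. Let $\psi$ be $Z-\varphi(D)$, centered.

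The atoms and masses of $\tilde\alpha$ are bounded, so (T1) holds. Each product in $\varphi$ contributes a bounded multiple of $(k_2-1)^l\E[(k_1^{D_1}-1)k_2^{D_2}]$ to $\tilde\alpha_{(0,l,0)}$. So $|\tilde\alpha_{(0,l,0)}|\le C^la$ for $l\ge1$, and likewise $|\tilde\alpha_{(l,0,0)}|\le C^lb$. All other nonzero $m$ have $\lambda^m\le C^{|m|}g$. Hence $\tilde\alpha_m^2\lambda^m\le C^{|m|}g$ for all $|m|\ge1$, and this implies (T2).

{\it Case 4: $a\ge a_0$ and $c>\Lambda_1ab$}. Given $X-Y$, the variable $\min(X,Y)$ is stochastically smaller than a Poisson variable with mean $ab$. So $\E[X|X-Y]\le|X-Y|+ab$. The same compactness argument approximates this function within $\eps'g$ in mean square by a combination $\varphi$ of the functions $K^{X-Y}$, $K>0$, from a fixed finite list. Let $\psi$ be $\varphi-X$, centered. The atoms are $(K,1/K,1)$, and (T1) and (T2) hold because $g$ is bounded below.
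\end{proof}

Apply (\ref{cs}) and (\ref{fock}) at $\lambda'$ with the coefficients $\gamma_q$ chosen for $\lambda$, and then exchange the roles of $\lambda$ and $\lambda'$. Since the degree is bounded, we obtain, uniformly in $\lambda$,
\begin{equation}\label{cont}
g(\lambda')/g(\lambda)\to1\qquad\text{as }\lambda'/\lambda\to\one .
\end{equation}

\subsection{A quadratic program}
From now on (ND) holds and $G\to\infty$. Since $\omega_{max}/\|\omega\|_1\le\sqrt{B/G}$, we have $\pi_*:=\max_{i,s}w_{is}/\|w_s\|_1\to0$. Take $\lambda_i=\E N_i\asymp\lambda_i^0$, and let $g_i,H_i,\tau_i$ be evaluated at $\lambda_i$. Then $\sum_ig_i\asymp G$.

For a link $e$, let $u_e$ be the sum of $u$ over its two ports. The variance contributed by the dyad $\{i,j\}$ to $u\cdot N$ lies between $K_{ij}\sum_ep_eu_e^2$ and $\sum_ep_eu_e^2$, where $e$ runs over its three links. Let $\bar u_s$ be the $w_s$-weighted mean of the $u_{is}$. Summing over all links,
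\begin{equation}\label{form}
\sum_ew_eu_e^2=(1+O(\pi_*))\|u\|_{\lambda^0}^2+2S\bar u_1\bar u_2+W\bar u_3^2 .
\end{equation}
Adding a common vector $(x,-x,0)$ to all $u_i$ changes neither $u\cdot N$ nor $(\zeta,u_i)$. So we may normalize to $\bar u_1=\bar u_2$, and then
\begin{equation}\label{coer}
C^{-1}\|u\|_\lambda^2\le\Var(u\cdot N)\le2\|u\|_\lambda^2 .
\end{equation}
The upper bound needs no normalization. Define
\[
\cI=\cI(\theta)=\min_{u,f}\Big\{\Var(u\cdot N)+\sum_i\tau_if_i^2:\ (\zeta,u_i)+\tau_if_i=1\text{ for all }i\Big\}.
\]

\begin{lemma}\label{lem:qp}
We have $\cI\asymp G$. There is a minimizer with $\Cov(N_i,u\cdot N)=f_i\zeta$, $\sum_if_i=\cI$, and
\[
\|u\|_\lambda^2+\sum_if_i^2/g_i\le CG,\qquad\max_{i,s}\big(|u_{is}|+|f_i|/g_i\big)=o(\sqrt G).
\]
If $\eps_n\to0$ and $\theta'\in\cU(\theta,\eps_n)$, then $\cI(\theta')\sim\cI$. In the sparse case, $1/\cI\sim1/G-1/S-1/(2W)$.
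\end{lemma}
\begin{proof}
The {\it default} choice $(u_i,f_i)=(g_i\zeta/\lambda_i,g_i)$ is feasible and costs at most $2\sum_ig_i$. Conversely, every feasible point has
\[
\sum_s\lambda_{is}u_{is}^2+\tau_if_i^2\ge H_i(\zeta,u_i)^2+\tau_if_i^2\ge g_i .
\]
So $\cI\asymp G$ by (\ref{coer}). The Lagrange conditions give the covariance identity, where we take $f_i$ to be the multiplier if $\tau_i=0$. That identity implies $\cI=\sum_if_i$. Normalize $u$. Then (\ref{coer}) gives $\|u\|^2_\lambda\le CG$ and
\[
\sum_if_i^2/H_i=\sum_{i,s}\Cov(N_{is},u\cdot N)^2/\lambda_{is}\le2\Var(u\cdot N).
\]
Hence $\sum_if_i^2/g_i\le2\cI$.

For the uniform bound, note that $|u_{js}|\le C\sqrt{G/\lambda_{js}}$ and $p_e\le\min\{1,C\pi_*\lambda_{js}\}$ for links at $(j,s)$. So $p_e|u_e|=o(\sqrt G)$ for every link. Now $f_i\zeta_s=\sum_ep_e(u_e-\sum_{e'}p_{e'}u_{e'})$, where $e$ runs over the links at $(i,s)$ and $e'$ over the links of the same dyad. By Cauchy--Schwarz, the ports at the other ends contribute $O(\lambda_{is})$ to $\sum_ep_eu_e$. Thus $u_{is}=f_i\zeta_s/\lambda_{is}+o(\sqrt G)$ uniformly. The constraint gives $f_i/g_i=1+o(\sqrt G)$, and the bound follows.

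Let $\theta'\in\cU(\theta,\eps_n)$. It also satisfies (ND), and $\lambda_i'/\lambda_i\to\one$ uniformly outside $\cE$. There $\tau_i'-\tau_i=o(1/g_i)$ by (\ref{cont}). Outside $\cE$, keep $(u_i,f_i)$ and restore feasibility by adding $o(|f_i|/g_i)$ times the default choice for $\theta'$. On $\cE$, use that default choice. These corrections cost $o(G)$. Dyads outside $\cE$ change their variances by factors $1+o(1)$, and dyads meeting $\cE$ contribute $O(\eps_n\|u\|_\lambda^2)$ to the variance of the retained part. So $\cI(\theta')\le\cI+o(G)$. The argument is symmetric in $\theta$ and $\theta'$.

In the sparse case $\lambda_i/\lambda_i^0\to\one$ uniformly. Put $\tilde S=\sum_i\lambda_{i1}=\sum_i\lambda_{i2}$, $\tilde W=\sum_i\lambda_{i3}$ and $\tilde G=\sum_ig_i$. These are asymptotic to $S$, $W$ and $G$. By (\ref{form}) we may replace $\Var(u\cdot N)$ by $\|u\|_\lambda^2+2\tilde S\bar u_1\bar u_2+\tilde W\bar u_3^2$, now with $\lambda$-weighted means. The Lagrange conditions of this convex problem are solved by
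\[
f_i=\frac{\tilde\cI g_i}{\tilde G},\qquad u_i=\frac{f_i\zeta}{\lambda_i}+\frac{\tilde\cI}2\Big(\frac1{\tilde S},\frac1{\tilde S},-\frac1{\tilde W}\Big),\qquad\frac1{\tilde\cI}=\frac1{\tilde G}-\frac1{\tilde S}-\frac1{2\tilde W}.
\]
Its value is $\sum_if_i=\tilde\cI$. Concavity of $H$ gives $1/\tilde G\ge2/\tilde S+1/\tilde W$. So $1/\tilde\cI\ge1/(2\tilde G)$, and the tildes may be dropped.
\end{proof}

\subsection{The sharp lower bound}
Fix $\eps>0$ and take $(u,f)$ from Lemma \ref{lem:qp}. If $\tau_iH_i>\eps$, give node $i$ the speed $v_i=\tau_if_i$ and the measure of Lemma \ref{lem:node}(b). Then $v_i^2\cost(\alpha_i)\le(1+\eps)\tau_if_i^2$. At every other node, add $\tau_if_iH_i\zeta/\lambda_i$ to $u_i$. The squared $\lambda$-norm of these additions is at most $\eps\cI$.

All shifts and speeds are $o(\sqrt G)$, uniformly in $\eps$. So for fixed $x$ the mixtures are defined for $|\delta|\le\delta_1=x/\sqrt G$, with $t_0=0$ and $\beta=x\beta_n$. Here $\beta_n\to0$ depends only on the sequence $\theta_n$. By (T1), $\vartheta\le C_\Lambda(\pi_*+1/G)\to0$. Lemma \ref{lem:mix} bounds both $\cF(\delta)$ and $4J$ by $(1+C\sqrt\eps+o(1))\cI$. Hence
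\begin{equation}\label{Jup}
4J\le(1+o(1))\cI .
\end{equation}

Give $\delta$ the density $\delta_1^{-1}\cos^2(\pi\delta/(2\delta_1))$ on $[-\delta_1,\delta_1]$. By the van Trees inequality \cite{GL}, every estimator of $\rho+2\delta$ has Bayes MSE at least $4/(\sup\cF+\pi^2/\delta_1^2)$. We may project the estimator onto $[\rho-2\delta_1,\rho+2\delta_1]$, after which its loss is at most $16\delta_1^2<1$. If $\eps_n/\beta_n\to\infty$, the event $\theta'\notin\cU(\theta,\eps_n)$ has probability $o(1)$ and contributes $o(1/G)$. Letting $x\to\infty$ and $\eps\to0$ gives
\begin{equation}\label{Rlow}
R^*(\theta,\eps_n)\ge(4-o(1))/\cI .
\end{equation}

\subsection{Nearly optimal weights on moves}
\begin{lemma}\label{lem:opt}
Fix $\eps>0$. There are weights $\kappa$ on moves of bounded size with $\sum\kappa=1$, $\sum|\kappa|=O(1)$ and $\Var(Q^\pm)=O(1/G)$. The variance bound also holds with $|\kappa|$ in place of $\kappa$. There is a statistic $U_0$ with $\E[U_0|d,M]=0$ and $\E\av{U_0}_+^2=O(n^{-4})$ such that $U=Q^+-Q^-$ satisfies
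\[
\E(U-U_0)^2\le(4+C\eps+o(1))/\cI .
\]
Here $C$ does not depend on $\eps$, while the other implied constants may.
\end{lemma}
\begin{proof}
{\it Step 1: a general bound}. Consider a fixed pattern of node variables and slots, with weights $\kappa=h\Pi$. Here $\Pi$ is a product of measures of bounded mass on the variables, and $\kappa$ is restricted to a set of {\it valid} assignments, in which the slots are distinct dyads.

Put $\chi_e=I_e/p_e-1$, and let $\chi^0_e$ be the analogous centered ratio for the event that the dyad of $e$ is empty. Then $L_\sigma^\pm$ is a product of factors $1+\chi$. Expanding it writes $Q^\pm=\sum_FQ_F^\pm$, a sum over sets $F$ of slots. Let $x$ range over the values of the variables in $F$, and let $\kappa_F$ and $\Pi_F$ be the marginals. Let $w_F(x)$ be the product of the odds of the links of $F$ on the side considered. Each set of dyads arises from boundedly many $x$. By orthogonality and Cauchy--Schwarz,
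\begin{equation}\label{gen}
\E(Q_F^\pm)^2\le C\sum_x\frac{\kappa_F(x)^2}{w_F(x)}\le C\,\mathfrak d_F\,\|h\|^2_{L^2(\Pi)},\qquad\mathfrak d_F=\max_x\frac{\Pi_F(x)}{w_F(x)} .
\end{equation}
The same bound, with $h$ restricted to invalid assignments, controls the error made by computing $\kappa_F$ without the validity restriction.

{\it Step 2: the moves}. Take the polynomials $\gamma_i$ of Lemma \ref{lem:node}(a). Our pattern has two halves. One half has a {\it center} $i$, {\it helpers} $i',k,l,\tilde k,\tilde l$, and
\[
\sigma^+:\ i\leftrightarrow i',\ k\to\tilde l,\ \tilde k\to l;\qquad\quad\sigma^-:\ k\to i\to l,\ \tilde k\to\tilde l .
\]
For a multi-index $q$, it also has $q_s$ further links at the port $(i,s)$. Each leads to a new helper and is present on both sides. The other half is a copy with center $j$, partner $j'$ and its own multi-index. Finally, $\sigma^-$ contains $i'\leftrightarrow j'$. Exactly $13$ slots change. An assignment is valid if the helpers are distinct from each other and from the centers.

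Give $(i,q)$ the weight $f_i\gamma_{i,q}/\cI$. Draw each helper that is joined to $(i,s)$ by a link $e$ with probability $p_e/\lambda_{is}$. Draw $\tilde k$ and $\tilde l$ proportionally to $\mu$ and $\nu$. Multiply the weights of the two halves. The total weight is $1$.

For fixed multi-indices, let $\Pi$ give the center $i$ mass $g_i\lambda_i^q/G$ if $\gamma_{i,q}\ne0$, and mass $0$ otherwise. Let it draw each helper proportionally to the weight of the port that the helper uses. Then
\[
|h|\le O(1)\,(|f_i|/g_i)(|f_j|/g_j),
\]
and the right side is bounded in $L^2(\Pi)$ by Lemma \ref{lem:qp}. Given the centers, an assignment is invalid with probability $O(\pi_*)$. So the invalid part of $h$ has norm $o(1)$. We remove it and rescale by $1+o(1)$ to obtain $\kappa$.

On each side the links form disjoint pieces: the stars at the centers, and single links between helpers. A single link between helpers has $\mathfrak d_F=O(1/S)$ or $O(1/W)$. A nonempty part of a star, with $m_s$ links at the port $(i,s)$, has $\mathfrak d_F=O(\max_ig_i\lambda_i^{q-m}/G)$, the maximum being over $\gamma_{i,q}\neq0$. This is $O(1/G)$. Indeed $g\le\min\{a,b,c,ab\}$, the ports with $q_s>0$ have bounded means, and $g_i\le\Lambda$ if $q\ne0$.

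If a nonempty $F$ contains no link, regard one of its slots as carrying the link that it has on the other side. This costs a factor $B$. If the links of $F$ meet two pieces, then $\mathfrak d_F=O(G^{-2})$. Suppose they lie in one piece and $F$ also has an empty slot. The graph of slots has no triangle, so this slot has an endpoint that the links do not cover. If some such endpoint is a helper, then $\mathfrak d_F=O(\pi_*/G)$. Otherwise the slot joins an uncovered center to a covered helper, and the piece is a single link between helpers. Then
\[
\mathfrak d_F=O\Big(\frac{\max_ig_i}{G\min\{S,W\}}\Big)=O(\pi_*/G),
\]
because $g_i\le a_i\le\pi_*S$ and $g_i\le c_i\le\pi_*W$.

By (\ref{gen}), the variance claims hold and $U=\ell+U_*+o_{L^2}(G^{-1/2})$. Here $\ell$ is the single-dyad part of $U$, and $U_*$ collects the stars with at least two links, computed without the validity restriction. For a set $F$ of links of type $m$ at node $i$, the coefficient of $\prod_{e\in F}\chi_e$ in $U_*$ is
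\[
\frac{2f_i}\cI\sum_q\gamma_{i,q}\big\{(q+1_3)_m-(q+1_1+1_2)_m\big\}\frac{\prod_{e\in F}p_e}{\lambda_i^m}=\frac{2f_i}\cI\,m!\,P_{i,m}\frac{\prod_{e\in F}p_e}{\lambda_i^m}.
\]
Within a dyad, the covariance matrix of the $\chi_e$ is at most $\mathrm{diag}(1/p_e)$. Also $\sum_F\prod_{e\in F}p_e\le\lambda_i^m/m!$. So (\ref{fock}) gives
\begin{equation}\label{star}
\E U_*^2\le\frac4{\cI^2}\sum_if_i^2(\tau_i+\eps/g_i).
\end{equation}

{\it Step 3: the linear part}. Passing from $\sigma^-$ to $\sigma^+$ adds $\zeta$ to the port counts at each center and leaves the others unchanged. So $\Cov(\ell,N_i)=\E[UN_i]=(2+o(1))f_i\zeta/\cI$, uniformly in $i$. By Lemma \ref{lem:qp} and (\ref{coer}),
\begin{equation}\label{lin}
\ell=\frac2\cI\,u\cdot(N-\E N)+\ell_0+o_{L^2}(G^{-1/2}),
\end{equation}
where $\ell_0$ is the component of $\ell$ orthogonal to all $N_{is}$. Put $\phi_e=\Cov(\ell_0,I_e)$. Then $\ell_0=\sum_e\phi_e(\chi_e-\chi^0_e)$ and $\sum_e\phi_e^2/p_e\le\E\ell_0^2=O(1/G)$. Moreover, $\phi$ sums to zero at every port.

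Consider the switch from $\{i\to j,\ k\to l\}$ to $\{i\to l,\ k\to j\}$ on four distinct nodes, with weight $\phi_{i\to j}\mu_k\nu_l/S$. Take $\Pi=\mu_i\nu_j\mu_k\nu_l/S^2$, so that $\|h\|^2=O(S/G)$. The invalid part carries a fraction $O(\pi_*)$ of $\|h\|^2$. As in Step 2, $\mathfrak d_F=O(1/S)$ for $|F|=1$ and $\mathfrak d_F=o(1/S)$ for $|F|\ge2$. Without the validity restriction, the marginal on the slot $ij$ is $\phi$, and the marginals on the other three slots vanish. By (\ref{gen}), the difference $Q^+-Q^-$ of this family equals $\sum\phi_e(\chi_e-\chi_e^0)$ over the one-way links, up to $o_{L^2}(G^{-1/2})$.

Treat mutual links in the same way, with weights $\frac12\phi_{i\leftrightarrow j}\omega_k\omega_l/W$. Let $U_0$ be the sum of the two differences. Then $U_0=\ell_0+o_{L^2}(G^{-1/2})$. Its stated properties follow from the switch versions of (\ref{shift}) and Lemma \ref{lem:bal}, since $\|h\|^2=O(n^2)$. Finally, $U_*$ is orthogonal to $u\cdot N$. Adding the contributions of (\ref{star}) and (\ref{lin}) gives the bound.
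\end{proof}

\subsection{Completion of the proofs}
Let $\widetilde M=M-\E[M|d]$, so that $\E\widetilde M^2=J$. By (\ref{shift}), $\E[(U-U_0)\widetilde M]=1$. With Lemma \ref{lem:opt} and (\ref{Jup}), this gives
\begin{equation}\label{close}
0\le\E(U-U_0-\widetilde M/J)^2=\E(U-U_0)^2-1/J\le(C\eps+o(1))/\cI .
\end{equation}
Since $\eps$ is arbitrary, the first inequality and (\ref{Jup}) show that $J\sim\cI/4$. Lemma \ref{lem:qp} now gives $J\asymp G$ and (\ref{closed}).

Next we linearize $\cY$. Write $\approx$ for equality up to $O(1/G)$ in $L^1$. Apply Lemma \ref{lem:bal} to $\kappa_0$, with $\psi_\sigma$ equal to the part of $Q^-$ that comes from moves sharing no dyad with $\sigma$. By (\ref{spread}), $Q_0^+\le Cn^8$, so $\E\Delta^2=O(n^{-4})$. Also by (\ref{spread}), for each move $\sigma'$ the sum of $\kappa_0(\sigma)\E[L_\sigma^\pm L_{\sigma'}^-]$ over the $\sigma$ that overlap it is $O(1/G)$. Hence
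\[
\av{Q_0^+Q^-}_+\approx\av{Q_0^-Q^-}_- .
\]
By Cauchy--Schwarz, $(Q_0^\pm-1)(Q^--1)\approx0$. Therefore
\[
\av{Q_0^+}_++\av{Q^-}_+-1\approx\av{Q_0^-}_-+\av{Q^-}_--\cY\approx\av{Q_0^+}_++\av{Q^+}_+-\cY,
\]
where the last step is Lemma \ref{lem:bal} again. Thus $\cY-1\approx\av U_+$. The statistic $\widetilde M$ is constant on the upper fiber, so (\ref{close}) gives $\limsup\sqrt G\,\E|\cY-1-\widetilde M/J|\le C\sqrt\eps$ for every $\eps$. By (\ref{range}), clipping is inactive with probability tending to one. Hence
\[
\hat\rho-\rho=\widetilde M/J+o_P(J^{-1/2}).
\]

Normality follows from Stein's identity \cite{St} in its Fourier form. Let $\Gamma=\widetilde M/\sqrt J$ and $\varphi_n(t)=\E e^{\mathrm it\Gamma}$. By (\ref{shift}),
\[
\E[(U-U_0)e^{\mathrm it\Gamma}]=(e^{\mathrm it/\sqrt J}-1)\,\E[Q^-e^{\mathrm it\Gamma}].
\]
Multiply by $\sqrt J$, use (\ref{close}) and $Q^-\to1$ in $L^2$, and let $\eps\to0$. We get $\varphi_n'(t)=-t\varphi_n(t)+o(1)$, locally uniformly in $t$. So $\varphi_n(t)\to e^{-t^2/2}$.

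By (\ref{dom}) with $p=2$, the variables $J\min\{(\hat\rho-\rho)^2,1\}$ are uniformly integrable. Hence $J\cdot R(\hat\rho,\theta)\to1$. The last bound in the proof of Theorem \ref{thm:up} gives the claim about the MSE. This proves Theorem \ref{thm:clt}.

Any sequence $\theta_n'\in\cU(\theta_n,\eps_n)$ satisfies the assumptions of Theorem \ref{thm:clt} with $2B$ in place of $B$. So $R(\hat\rho,\theta'_n)\sim4/\cI(\theta'_n)\sim4/\cI\sim1/J$, by Lemma \ref{lem:qp}. Together with (\ref{Rlow}), this proves Theorem \ref{thm:lam}. \qed

\section{Discussion}\label{sec:disc}
A node is informative about $\rho$ to the extent that its degrees leave open whether it has a mutual link, or one incoming and one outgoing link instead. When $a_i$ and $b_i$ are small, the second possibility has probability about $a_ib_i$. The Fisher information does not register this product, but the local minimax risk does.

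Several questions remain. We have the rate but not the constant when (ND) fails, and our results do not cover unbounded odds. We have not given an estimator of $J$, which would turn Theorem \ref{thm:clt} into a Wald test. Finally, the walk length $n^{46}$ shows only that the optimal risk can be attained in polynomial time. It is not a practical proposal, and LCR remains far cheaper. It would be useful to have a fast estimator with the same guarantees.

\end{document}
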